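\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Exact classification of KP solitons]
{An exact classification of the soliton solutions of the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this paper is to make the classification of KP solitons
by derangements exact. The known classification describes a solution
as $|y|\to\infty$ or in a tropical limit, for generic wave parameters.
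The one given here holds for all $x,y,t$ and all parameters. We show
that the solution with derangement $\pi$ is exactly a sum of
$d=\sum_{\pi(i)>i}(\pi(i)-i)$ elementary solitons, labeled by the boxes
of a skew Young diagram. Each has a globally defined analytic
trajectory, and the solution is localized along these trajectories with
explicit constants. We then show that $\pi$ is realized at every time by
a system of simple curves, as part of a theorem that counts the nodal
lines of sign-twisted $\tau$-functions. Sharp $L^p$ bounds follow, and
the Mach reflection solution serves as an example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we describe the regular soliton solutions of the
Kadomtsev-Petviashvili (KP) equation
\begin{equation}\label{kp}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0
\end{equation}
in the whole $xy$-plane, including the regions where the solitons
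interact, without taking any limit.

Equation \eqref{kp} dates from 1970 \cite{KP}. Miles \cite{Mi} found that
its line-solitons can interact resonantly, and Sato \cite{Sa} showed that
its solutions are parametrized by a Grassmannian. Building on
\cite{K04,BC}, Chakravarty and Kodama \cite{CK08,CK09} classified the
solutions given by the totally non-negative part of Gr$(N,M)$. For generic
parameters, such a solution has $N$ line-solitons as $y\to\infty$ and
$M-N$ as $y\to-\infty$, and these are the chords of a derangement $\pi$ of
$\{1,\ldots,M\}$. Kodama and Williams then proved that total
non-negativity is also necessary for regularity \cite{KW13}. They
determined the interaction patterns for $t\to\pm\infty$ and related them
to Postnikov's plabic graphs, whose trips realize $\pi$ \cite{KW14,Po}.
The case $N=1$ is treated in detail in \cite{DM}, the decay away from the
asymptotic rays in \cite{BPP}, and recent work on singular solutions in
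\cite{Hu}.

These descriptions of the wave pattern are asymptotic. Either $|y|$ is
large, by an amount depending on the solution and on $t$, or the
$\tau$-function is replaced by its largest term and the variables are
rescaled. At a finite scale that replacement produces segments which are
not solitons, as is pointed out in \cite{KW14}. We obtain the following
statements, which hold at every finite $y$ and $t$ and need no genericity.
\begin{itemize}
\item The solution is \emph{equal} to a sum of $d\le N(M-N)$ positive
$\sech^2$ terms with curved phases. Their trajectories are global analytic
graphs $x=X_b(y,t)$, and an asymptotic $[i,j]$-soliton is a bundle of
$j-i$ of them. The solution is bounded below on the trajectories and
decays exponentially away from them. The constants are explicit and depend
only on $\pi$ and the wave parameters.
\item Change the signs of the columns of the coefficient matrix in an
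interval $J$. The zero set of the new $\tau$-function consists of exactly
$\#\{i\in J:\pi(i)\notin J\}$ disjoint unbounded simple curves. The case
$J=\{j\}$ gives an exact version of the $j$-th trip.
\item The scale-invariant count of solitons, a constant multiple of
$\int\!\sqrt u\,dx$, never exceeds $d$. This is one of a family of sharp
inequalities.
\end{itemize}
To our knowledge these results are new.

Several of the ingredients are known. The reading of a $\tau$-function
as the partition function of a random Young diagram is discussed in
\cite{HO}. The log-supermodularity of Pl\"ucker coordinates is due to
Skandera \cite{Sk}; see also \cite{La}, and \cite{KT}, where it is
identified with the hypothesis of the FKG inequality \cite{FKG}. The
function $\Omega$ of Section \ref{S:nodal} is the squared eigenfunction
potential \cite{Oe,AM}. Zeros of the eigenfunction in the spectral
parameter have been studied by Abenda and Grinevich \cite{AG}, whereas we
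study zeros in the $xy$-plane. For the KdV equation, decompositions of
multi-solitons go back to \cite{GGKM,MH} and are surveyed in \cite{BKY}.
Soliton positions and trajectories for KdV are studied in the recent papers
\cite{Do,BCSR}, and \cite{Do} mentions the corresponding question for KP.
Proposition \ref{P:sum} gives one answer to it, by a different method.

The sections are arranged as follows.

In Section \ref{S:tau}, we recall the asymptotic classification and attach
a random skew Young diagram to the $\tau$-function.

In Section \ref{S:elem}, we construct the elementary solitons and their
trajectories (Proposition \ref{P:sum}).

In Section \ref{S:class}, we find the asymptotic behavior of the
trajectories and count the nodal lines. This leads to the main result,
Theorem \ref{main}.

In Section \ref{S:sharp}, we prove the sharp bounds (Theorem \ref{sharp}).

In Section \ref{S:ex}, we apply the results to the $(2,2)$-soliton solution
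which describes the Mach reflection.

\section{The $\tau$-function and the Grassmannian Gr$(N,M)$}\label{S:tau}

\subsection{Soliton solutions and derangements}
Fix real numbers $k_1<\cdots<k_M$. Put $\theta(k)=kx+k^2y+k^3t$,
$\theta_j=\theta(k_j)$ and $[M]=\{1,\ldots,M\}$. For a real $N\times M$
matrix $A=(a_{rj})$ of rank $N$, let $f_r=\sum_ja_{rj}e^{\theta_j}$. Then
$u=2\partial_x^2\ln\tau$ solves \eqref{kp}, where
\begin{equation}\label{tau}
\tau=\Wr(f_1,\ldots,f_N)=\sum_IT_I,\qquad T_I=\xi(I)K_Ie^{\theta_I}.
\end{equation}
Here $I=\{i_1<\cdots<i_N\}\subset[M]$, $\xi(I)$ is the corresponding minor
of $A$, $K_I=\prod_{r<s}(k_{i_s}-k_{i_r})$, and
$\theta_I=\sum_{i\in I}\theta_i$.

We assume that $A$ is \emph{totally non-negative} (TNN), i.e. all
$\xi(I)\ge0$. The sets $I$ with $\xi(I)>0$ are called bases, and they form
the family $\cM$. We also assume that $A$ is \emph{irreducible}, i.e. every
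index lies in some basis and outside some basis.

\begin{Theorem}[{\cite[Section 5]{CK09}}]\label{CK}
Suppose that the sums $k_i+k_j$ are distinct. There is a derangement $\pi$
of $[M]$, whose excedances are the $N$ pivot indices of $A$, such that the
asymptotic line-solitons of $u$ are $[i,\pi(i)]$ with $\pi(i)>i$ for
$y\to\infty$, and $[\pi(j),j]$ with $\pi(j)<j$ for $y\to-\infty$.
\end{Theorem}

We call these pairs the upper and lower \emph{chords}, and $k_i+k_j$ the
\emph{slope} of the chord $[i,j]$. The derangement depends only on $\cM$
(see \eqref{rank} below), so it is defined for all $k_1<\cdots<k_M$.
No genericity is assumed from now on.

\subsection{A random Young diagram}
Write $I\le I'$ if $i_r\le i_r'$ for all $r$. The $N$-subsets then form a
distributive lattice, in which $\wedge$ and $\vee$ are the componentwise
minimum and maximum.

\begin{Lemma}\label{L:super}
$T_{I\wedge I'}T_{I\vee I'}\ge T_IT_{I'}$ for all $I,I'$.
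\end{Lemma}
\begin{proof}
The inequality for $\xi$ is known \cite{Sk,La}, and we recall the argument.
Matrices with all $\xi(I)>0$ are dense among the TNN ones \cite{Po}, so we
may assume this. By telescoping, it is enough to treat the case in which
$I$ and $I'$ both cover $I\wedge I'=L\cup\{i,j\}$, where $i+1<j$. Omitting
$L$ from the notation, the three-term Pl\"ucker relation gives
\[
\xi(i,j)\,\xi(i+1,j+1)-\xi(i+1,j)\,\xi(i,j+1)=\xi(i,i+1)\,\xi(j,j+1)>0.
\]
The $K_I$ are the minors of a Vandermonde matrix, so they obey the same
inequality. Finally
$\theta_{I\wedge I'}+\theta_{I\vee I'}=\theta_I+\theta_{I'}$.
\end{proof}

At each point $(x,y,t)$ we regard $P(I)=T_I/\tau$ as a probability measure.
The FKG inequality \cite{FKG} says that, for a probability measure on a
finite distributive lattice which satisfies the inequality of Lemma
\ref{L:super},
\begin{equation}\label{fkg}
\Cov(g,h)\ge0\qquad\text{for all non-decreasing functions } g,h.
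\end{equation}

Lemma \ref{L:super} also shows that $\cM$ is a sublattice. Its least element
is the pivot set $e=\{e_1<\cdots<e_N\}$. We denote its greatest element by
$\bar e=\{\bar e_1<\cdots<\bar e_N\}$. Define
\[
\cD=\{(r,j):e_r\le j<\bar e_r\},\qquad Y(I)=\{(r,j)\in\cD:j<i_r\}.
\]
Placing $(r,j)$ in row $r$ and column $j-r+1$, with rows numbered from the
bottom, makes $\cD$ a skew Young diagram with diagonals labeled by $j$.
A basis $I$ is determined by its subdiagram $Y(I)$.

For a box $b=(r,j)$, let $\chi_b(I)$ be the indicator of $b\in Y(I)$. It is
a non-decreasing function of $I$. We attach to $b$ the data of the
$[j,j+1]$-soliton,
\begin{gather*}
\delta_b=k_{j+1}-k_j,\qquad c_b=k_j+k_{j+1},\qquad
v_b=\tfrac34c_b^2+\tfrac14\delta_b^2,\\
\omega_b=\theta_{j+1}-\theta_j=\delta_b(x+c_by+v_bt).
\end{gather*}
Then every basis satisfies
\begin{equation}\label{boxes}
\theta_I=\theta_e+\sum_{b\in\cD}\chi_b(I)\,\omega_b .
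\end{equation}
Throughout the paper,
\[
d=|\cD|\le N(M-N),\qquad \delta=\min_j(k_{j+1}-k_j),\qquad
m=\sum_{b\in\cD}\delta_b .
\]

\section{Elementary solitons}\label{S:elem}

Each box divides the terms of $\tau$ into two non-empty groups, because
$Y(e)=\emptyset$ and $Y(\bar e)=\cD$. We define the \emph{phase} of the box
as the logarithm of the ratio of the two groups:
\begin{equation}\label{phase}
\phi_b=\ln\frac{\sum_{I:\,b\in Y(I)}T_I}{\sum_{I:\,b\notin Y(I)}T_I}.
\end{equation}
It is real analytic on $\mathbb R^3$.

\begin{Proposition}\label{P:sum}
The following hold for all $(x,y,t)$.
\begin{itemize}
\item[(a)] The solution is the sum
\begin{equation}\label{sum}
u=\sum_{b\in\cD}u_b,\qquad
u_b=\frac{\delta_b}{2}\,(\partial_x\phi_b)\,\sech^2\frac{\phi_b}{2},
\end{equation}
and $\int_{\mathbb R}u_b\,dx=2\delta_b$.
\item[(b)] $\nabla\phi_b=\sum_{b'}n_{bb'}\nabla\omega_{b'}$ with functions
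$0\le n_{bb'}\le1$ and $n_{bb}=1$. In particular
$\delta_b\le\partial_x\phi_b\le m$.
\item[(c)] The set $\phi_b=0$ is the graph $x=X_b(y,t)$ of a real analytic
function on $\mathbb R^2$. The vector $(-\partial_yX_b,-\partial_tX_b)$ lies
in the convex hull of the points $(c_{b'},v_{b'})$, and
\begin{equation}\label{speed}
-\partial_tX_b\ge\tfrac34(\partial_yX_b)^2+\tfrac14\delta^2 .
\end{equation}
Moreover $X_{(r,j)}\le X_{(r,j+1)}$ and $X_{(r+1,j+1)}\le X_{(r,j)}$ whenever
these boxes lie in $\cD$. That is, the $X_b$ increase weakly along the rows
and down the columns of $\cD$.
\item[(d)] Each term obeys
\begin{equation}\label{two}
\frac{\delta_b^2}{2}\sech^2\frac{m(x-X_b)}{2}\le u_b\le
\frac{\delta_bm}{2}\sech^2\frac{\delta_b(x-X_b)}{2}.
\end{equation}
\end{itemize}
\end{Proposition}

We call $u_b$ an \emph{elementary soliton} and $X_b$ its \emph{trajectory}.

\begin{proof}
Let $q_b=P(\chi_b=1)$, so that $q_b=1/(1+e^{-\phi_b})$. Differentiating
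$P(I)=T_I/\tau$ and using \eqref{boxes}, we get
\[
\nabla q_b=\sum_{b'}\Cov(\chi_b,\chi_{b'})\,\nabla\omega_{b'} .
\]
Since $\nabla\phi_b=\nabla q_b/(q_b(1-q_b))$, the formula in (b) holds with
\[
n_{bb'}=\frac{\Cov(\chi_b,\chi_{b'})}{q_b(1-q_b)}
=P(\chi_{b'}=1\mid\chi_b=1)-P(\chi_{b'}=1\mid\chi_b=0).
\]
The first expression is non-negative by \eqref{fkg}. The second is at most
$1$, and equals $1$ for $b'=b$. This proves (b). It follows that $q_b$
increases from $0$ to $1$ along every horizontal line.

By \eqref{boxes} we have
$\partial_x\ln\tau=\sum_rk_{e_r}+\sum_b\delta_bq_b$. Hence $u=\sum_bu_b$ with
\begin{equation}\label{ub}
u_b=2\delta_b\,\partial_xq_b=2\delta_b\,q_b(1-q_b)\,\partial_x\phi_b ,
\end{equation}
which is (a).

By (b), $\phi_b$ has exactly one zero on each horizontal line, and this zero
is simple. The implicit function theorem shows that $X_b$ is analytic, and
that $(-\partial_yX_b,-\partial_tX_b)$ is the average of the points
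$(c_{b'},v_{b'})$ with weights $n_{bb'}\delta_{b'}$. All these points lie in
the convex set $v\ge\frac34c^2+\frac14\delta^2$, which gives \eqref{speed}.
The implications
\[
i_r>j+1\ \Rightarrow\ i_r>j\ \Rightarrow\ i_{r+1}>j+1
\]
give $q_{(r,j+1)}\le q_{(r,j)}\le q_{(r+1,j+1)}$, and hence the ordering in
(c). Finally, (b) gives
\begin{equation}\label{lin}
\delta_b|x-X_b|\le|\phi_b|\le m|x-X_b|,
\end{equation}
and (d) follows from \eqref{sum}.
\end{proof}

We next compare the trajectories with the dominant exponentials. The
\emph{contour plot} of \cite{KW14} is the set on which $\max_I\ln T_I$ is not
locally an affine function of $(x,y)$.

\begin{Corollary}\label{C:dom}
Let $D=\min_b|x-X_b(y,t)|$.
\begin{itemize}
\item[(a)] $u\le2m^2e^{-\delta D}$ everywhere, and $u\ge\frac12\delta^2$ where
$D=0$.
\item[(b)] If $D\ge\delta^{-1}\ln(2d)$, then $\{b:X_b<x\}=Y(I)$ for a basis
$I$, and $T_I/\tau>1-d\,e^{-\delta D}\ge\frac12$.
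\item[(c)] On each horizontal line, the Hausdorff distance between the contour
plot and the set $\{X_b\}$ is at most $\delta^{-1}\ln(|\cM|-1)$.
\end{itemize}
\end{Corollary}
\begin{proof}
Part (a) follows from \eqref{two}. By \eqref{lin}, the probability that
$\chi_b$ differs from the indicator of $X_b<x$ is
$1/(1+e^{|\phi_b|})<e^{-\delta D}$. Summing over $b$ gives (b).

For (c), put $\rho=\delta^{-1}\ln(|\cM|-1)$. A largest term $T_I$ has
$P(I)\ge1/|\cM|$. So $b\in Y(I)$ forces $q_b\ge1/|\cM|$, and then
$x\ge X_b-\rho$ by \eqref{lin}. In the same way $b\notin Y(I)$ forces
$x\le X_b+\rho$. At a point of the contour plot there are two largest terms.
Their diagrams differ in some box $b$, so $|x-X_b|\le\rho$. Conversely, no term
can be largest at both ends of an interval containing $[X_b-\rho,X_b+\rho]$ in
its interior, so the contour plot meets $[X_b-\rho,X_b+\rho]$.
\end{proof}

\section{Classification of soliton solutions}\label{S:class}

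\subsection{Asymptotic line-solitons}
Fix $t$ and one of the two sides $y\to\pm\infty$. For a real number $c$, we use
the coordinate $s=x+cy$.

\begin{Proposition}\label{P:asym}
Let $[i_a,j_a]$, $a=1,\ldots,n$, be the chords of slope $c$ on the chosen side,
and put $\kappa_a=k_{j_a}-k_{i_a}$. Define the KdV $n$-soliton
$u_c=2\partial_s^2\ln\tau_c$ by
\begin{equation}\label{kdv}
\tau_c=\sum_{\sigma\in\{0,1\}^n}\prod_a
e^{\sigma_a\left(\kappa_a(s+\frac14(3c^2+\kappa_a^2)t)+\eta_a\right)}
\prod_{a<a'}\Big(\frac{\kappa_a-\kappa_{a'}}{\kappa_a+\kappa_{a'}}
\Big)^{2\sigma_a\sigma_{a'}} .
\end{equation}
\begin{itemize}
\item[(a)] For suitable real constants $\eta_a$, the difference
$u-\sum_cu_c$ tends to zero uniformly in $x$. The sum is over the slopes of
the chords on this side.
\item[(b)] $\cD$ is a disjoint union of sets $R_c$, indexed by these slopes,
such that $X_b+cy$ has a finite limit for $b\in R_c$.
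\item[(c)] If $[i,j]$ is the only chord of slope $c$ on this side, then $R_c$ is
a ribbon with one box on each of the diagonals $i,\ldots,j-1$. All its $j-i$
trajectories converge to the crest of the $[i,j]$-soliton.
\end{itemize}
Moreover $\bar e=\pi(e)$, so that $d=\sum_{\pi(i)>i}(\pi(i)-i)$.
\end{Proposition}

For distinct slopes, part (a) is Theorem \ref{CK}. The rank conditions in the
proof are those of \cite{BC,CK08}.

\begin{proof}
At fixed $s$, the coefficient of $y$ in $\theta_I$ is
$\sum_{i\in I}(k_i-c/2)^2$ plus a constant independent of $I$. Let $\cM_c$ be
the set of bases maximizing this sum if $y\to\infty$, or minimizing it if
$y\to-\infty$. All other terms of $\tau$ are relatively exponentially small,
together with their derivatives, locally uniformly in $s$.

Let $G_1,G_2,\ldots$ be the level sets of $i\mapsto(k_i-c/2)^2$, listed by
decreasing value if $y\to\infty$ and by increasing value if $y\to-\infty$. Each
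has one or two elements. Order the columns of $A$ accordingly, and row reduce to
block triangular form, with diagonal blocks of size $\rho_l\times|G_l|$ and
rank $\rho_l$. Every basis has at most $\rho_1+\cdots+\rho_l$ elements in
$G_1\cup\cdots\cup G_l$. Summation by parts shows that $\cM_c$ consists of the
bases with $|I\cap G_l|=\rho_l$ for all $l$. For these, $\xi(I)$ is, up to
sign and a common factor, a product of maximal minors of the diagonal blocks.

A block has more than one non-zero maximal minor only if it is a $1\times2$
matrix with both entries non-zero. This happens exactly when $G_l=\{i,j\}$ with
$i<j$ and $k_i+k_j=c$, and the column sets of $A$ satisfy
\begin{equation}\label{rank}
\rank(O\cup\{i\})=\rank(O\cup\{j\})=\rank(O\cup\{i,j\})=\rank(O)+1 .
\end{equation}
Here $O=\{l:l<i\text{ or }l>j\}$ if $y\to\infty$, and $O=\{l:i<l<j\}$ if
$y\to-\infty$. Condition \eqref{rank} does not involve the $k$-parameters. When
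these are generic, it says that $[i,j]$ is an asymptotic line-soliton. So by
Theorem \ref{CK}, the pairs satisfying \eqref{rank} are exactly the chords.

Thus a basis in $\cM_c$ consists of a fixed set together with one endpoint of
each chord $[i_a,j_a]$, chosen freely. Let $I^-$ be the one containing all the
$i_a$, and $I^+$ the one containing all the $j_a$. Since
$k_{i_a}=\frac12(c-\kappa_a)$ and $k_{j_a}=\frac12(c+\kappa_a)$, evaluating
$K_I$ gives $\sum_{I\in\cM_c}T_I=T_{I^-}\tau_c$. Hence $u\to u_c$ locally
uniformly in $s$.

If $c$ is not the slope of a chord, then $\cM_c$ is a single basis, which is
locally constant in $c$. As $c$ passes the slope of a chord, in the direction of
increasing $x=s-cy$, this basis changes from $I^-$ to $I^+$. It starts at $e$ and
ends at $\bar e$. So the sets $R_c=Y(I^+)\setminus Y(I^-)$ partition $\cD$. On
the upper side each pivot $i$ is exchanged once for $\pi(i)$, which gives
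$\bar e=\pi(e)$.

For $b\in R_c$, the numerator in \eqref{phase} contains $T_{I^+}$ and the
denominator contains $T_{I^-}$. So $\phi_b$ converges locally uniformly in $s$,
and the limit has $s$-derivative at least $\delta_b$. Its unique zero is the
limit of $X_b+cy$. This proves (b). If $n=1$, the limit is
$\ln(T_{I^+}/T_{I^-})$, which vanishes on the crest. Replacing $i$ by $j$ adds
one box to each of the diagonals $i,\ldots,j-1$, and this proves (c). Finally,
(b) and Corollary \ref{C:dom}(a) turn the local convergence of $u$ into the
uniform convergence in (a).
\end{proof}

\subsection{Nodal lines}\label{S:nodal}
We now show that the chords can be detected without letting $y$ tend to
infinity. For an interval $J\subset[M]$, define
\[
\tau_J=\sum_I(-1)^{|I\cap J|}\,T_I,\qquad
\ell(J)=\#\{i\in J:\pi(i)\notin J\}.
\]
Thus $\tau_J$ is the $\tau$-function obtained by changing the signs of the
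columns in $J$. Since $\pi$ is a bijection, $2\ell(J)$ is the number of chords
with exactly one endpoint in $J$. By an \emph{open arc} we mean a closed subset
of the plane which is homeomorphic to $\mathbb R$.

\begin{Proposition}\label{P:nodal}
For every $t$, the set $Z_J=\{(x,y):\tau_J=0\}$ is a disjoint union of exactly
$\ell(J)$ open arcs, and $\tau_J$ changes sign across each of them. Every end of
these arcs is asymptotic to a line $x+cy=\text{\rm const}$. The number of ends
with a given slope $c$ on a given side equals the number of chords of that slope
and side which have exactly one endpoint in $J$.
\end{Proposition}

The proof rests on two lemmas. For a TNN matrix $B$ and a function $h(k)$, write
\[
\tau_B[h]=\sum_IT_I(B)\prod_{i\in I}h(k_i),\qquad \tau_B=\tau_B[1].
\]
For real numbers $\lambda<\mu$ different from all the $k_i$, put
\begin{gather*}
\psi=e^{\theta(\lambda)}\frac{\tau_B[\lambda-k]}{\tau_B},\qquad
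\psi^*=e^{-\theta(\mu)}\frac{\tau_B[1/(\mu-k)]}{\tau_B},\\
\Omega=\frac{e^{\theta(\lambda)-\theta(\mu)}}{\lambda-\mu}\,
\frac{\tau_B[(\lambda-k)/(\mu-k)]}{\tau_B}.
\end{gather*}
These are the KP eigenfunction, its adjoint, and their potential. They are real
analytic on $\mathbb R^3$.

\begin{Lemma}\label{L:fay}
As functions of $x$, $\psi$ and $\psi^*$ have only simple zeros. Moreover
\begin{equation}\label{dOmega}
\Omega_x=\psi\psi^*,\qquad \Omega_y=\psi_x\psi^*-\psi\psi^*_x .
\end{equation}
\end{Lemma}
\begin{proof}
For a tuple of functions $F=(F_1,\ldots,F_N)$ we use the Jacobi identity
\begin{equation}\label{jac}
\Wr\big(\Wr(F,g),\Wr(F,h)\big)=\Wr(F)\,\Wr(F,g,h).
\end{equation}
Let $g_\lambda=e^{\theta(\lambda)}$. First take $F_r=\sum_jb_{rj}e^{\theta_j}$,
$g=g_\lambda$ and $h=\partial_\lambda g_\lambda$. The right side of \eqref{jac}
is $\tau_B\,g_\lambda^2\,\tau_B[(\lambda-k)^2]>0$. So
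$\Wr(F,g_\lambda)=\tau_B\psi$ and its $x$-derivative cannot vanish together.
This argument also applies to $\psi^*$, because $\tau_B[1/(\mu-k)]$ equals
$\tau_{B'}[\mu-k]$ for the TNN matrix
$B'=B\,\mathrm{diag}((\mu-k_j)^{-2})$.

The identities \eqref{dOmega} are standard \cite{Oe,AM}, and we derive them as
follows. Take $F_r=\sum_jb_{rj}e^{\theta_j}/(\mu-k_j)$. Then
\begin{gather*}
\Wr(F)=\tau_B[1/(\mu-k)],\qquad \Wr(F,g_\mu)=g_\mu\tau_B,\\
\Wr(F,g_\mu,g_\lambda)=(\lambda-\mu)\,g_\mu g_\lambda\,\tau_B[\lambda-k],\qquad
(\lambda-\mu)\,\Omega=\frac{\Wr(F,g_\lambda)}{\Wr(F,g_\mu)} .
\end{gather*}
Now \eqref{jac} gives $\Omega_x=\psi\psi^*$. Where $\Wr(F)\ne0$, the functions
$w_\kappa=\Wr(F,g_\kappa)/\Wr(F)$ for $\kappa=\lambda,\mu$ solve the same
equation $w_y=w_{xx}+2(\ln|\Wr(F)|)_{xx}\,w$. This is the Darboux transformation
of the heat equation \cite{MS}. Since $\Omega$ is a constant multiple of
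$w_\lambda/w_\mu$ and $w_\mu=1/\psi^*$, we get
\[
\Omega_y=\Omega_{xx}-2\frac{\psi^*_x}{\psi^*}\,\Omega_x
=\psi_x\psi^*-\psi\psi^*_x .
\]
By continuity this holds everywhere.
\end{proof}

It follows that $\nabla\Omega$, the gradient in $(x,y)$, vanishes only at the
common zeros of $\psi$ and $\psi^*$. The next lemma controls $\Omega$ near such
points.

\begin{Lemma}\label{L:pair}
Let $s=x+cy$. Suppose that for $|s-s_0|\le\epsilon$ and $y$ in an interval,
\[
\psi\psi^*=\alpha(s,y)\,(s-X(y))(s-X^*(y)),\qquad \alpha\ne0,
\]
where $\alpha$ is smooth, and $X$ and $X^*$ are zeros of $\psi$ and $\psi^*$
lying in $|s-s_0|<\epsilon$. In the coordinates $(s,y)$, put $g=\Omega(X,y)$ and
$g^*=\Omega(X^*,y)$. Then
\begin{equation}\label{gg}
\frac{dg}{dy}=\alpha(X,y)(X-X^*),\qquad
\frac{dg^*}{dy}=\alpha(X^*,y)(X-X^*).
\end{equation}
For fixed $y$, the equation $\Omega=z$ has at most three solutions in
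$|s-s_0|\le\epsilon$. It has at most one unless $X\ne X^*$ and
$(g-z)(g^*-z)\le0$.
\end{Lemma}
\begin{proof}
We have $\Omega_x=0$ on both curves. By \eqref{dOmega},
$\Omega_y=(\psi\psi^*)_x$ at $s=X$ and $\Omega_y=-(\psi\psi^*)_x$ at $s=X^*$.
This gives \eqref{gg}. If $X=X^*$, then $\Omega$ is strictly monotone in $s$.
Otherwise it has three intervals of strict monotonicity, with turning values
$g$ and $g^*$, and the last claim follows.
\end{proof}

The point of \eqref{gg} is that the two turning values always move in the same
direction.

\begin{proof}[Proof of Proposition \ref{P:nodal}]
Choose $\lambda<\mu$, different from all the $k_i$, so that
$J=\{i:\lambda<k_i<\mu\}$ and $\lambda+\mu$ is not the slope of a chord. Take
\[
B=A\,\mathrm{diag}\big(|\mu-k_j|/|\lambda-k_j|\big).
\]
This matrix is TNN and has the same bases as $A$. Also
$\tau_B[(\lambda-k)/(\mu-k)]=\tau_J$. Hence $Z_J$ is the zero set of $\Omega$.

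\smallskip
\emph{Step 1: $Z_J$ is a disjoint union of open arcs.}
We claim that near each point $(x_0,y_0)$, with $z=\Omega(x_0,y_0)$, the set
$\Omega=z$ is a simple arc separating $\Omega>z$ from $\Omega<z$. This is clear
if $\nabla\Omega\neq0$. Otherwise both $\psi$ and $\psi^*$ have a simple zero
there, and Lemma \ref{L:pair} applies with $c=0$ in a small rectangle.

The analytic function $X-X^*$ is either identically zero, or non-zero for small
$|y-y_0|>0$. In the second case, \eqref{gg} and $g(y_0)=g^*(y_0)=z$ show that
$g-z$ and $g^*-z$ have the same strict sign for $y\ne y_0$. In both cases,
$\Omega=z$ has at most one solution on each horizontal segment. Since
$\Omega(\cdot,y_0)$ is strictly monotone near $x_0$, the function $\Omega-z$ has
opposite signs at the ends of every nearby segment. So the level set is locally
a continuous graph over $y$, and the claim is proved.

Thus $Z_J$ is a closed one-dimensional topological submanifold, and $\Omega$ has
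no local extremum. A compact component of $Z_J$ would be a Jordan curve, and
$\Omega$ would have a local extremum inside it. So all components are open arcs.

\smallskip
\emph{Step 2: the limiting profiles.}
Fix a side and the slope $c$ of a chord on that side. Let $\ell_c$ be the number
of chords of this slope and side with exactly one endpoint in $J$. Keeping only
the bases in $\cM_c$ gives the $\tau$-function of a TNN matrix $B_c$. Indeed,
$B_c$ is the limit in the Grassmannian of positive column rescalings of $B$. The
potential of $B_c$ has the form
\[
\Omega_c=e^{\gamma y}\,W(s,t),\qquad \gamma=(\lambda-\mu)(\lambda+\mu-c)\neq0 .
\]
Its eigenfunctions $\psi_c$ and $\psi_c^*$ are $e^{\lambda(\lambda-c)y}$ and
$e^{-\mu(\mu-c)y}$ times functions of $(s,t)$. After these exponential factors
are removed, $\Omega$, $\psi$ and $\psi^*$ converge to their counterparts for
$B_c$ with all derivatives, locally uniformly in $s$.

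We show that $W(\cdot,t)$ has exactly $\ell_c$ distinct zeros and changes sign at
each. Let $s_0$ be a zero at time $t_0$. If it is simple, there is exactly one
zero near $s_0$ for each $t$ near $t_0$. If it is not simple, then
$\nabla\Omega_c=0$ there. So $s_0$ is a common zero of $\psi_c$ and $\psi_c^*$,
and $W(\cdot,t_0)$ is strictly monotone near it. For $t$ near $t_0$ we apply
Lemma \ref{L:pair} to $\Omega_c$. Here $X$ and $X^*$ do not depend on $y$, so
$dg/dy=\gamma g$ and $dg^*/dy=\gamma g^*$. By \eqref{gg}, $gg^*>0$ whenever
$X\ne X^*$. So again there is exactly one zero near $s_0$.

For large $|s|$ a single term dominates and $W\neq0$, locally uniformly in $t$.
Hence the number of zeros is independent of $t$. Up to a non-vanishing factor,
$W$ is the sum \eqref{kdv}, with $e^{\eta_a}$ replaced by $-e^{\eta_a}$ for the
$\ell_c$ chords in question. The $\kappa_a$ are distinct, so the $n$ solitons
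separate as $t\to\infty$. Between them one term dominates. Near the $a$-th one,
the normalized sum tends in $C^1$ to $1\pm e^{\kappa_as'}$ in a translated
variable $s'$. The minus sign occurs for exactly $\ell_c$ values of $a$, so there
are $\ell_c$ zeros.

\smallskip
\emph{Step 3: the ends.}
By Corollary \ref{C:dom}(b), $Z_J$ lies within a bounded horizontal distance of
the trajectories. Now use Proposition \ref{P:asym}(b) and Step 2. For every small
$\epsilon$ there is $y_1$ such that, outside a compact set, $Z_J$ lies in the
disjoint half-strips
\[
S=\{|s-s_0|\le\epsilon,\ \pm y\ge y_1\},
\]
one for each side, slope $c$, and zero $s_0$ of the corresponding $W(\cdot,t)$.
Moreover $\Omega$ has opposite signs on the two long edges of $S$. We show that
each $S$ contains exactly one end of $Z_J$.

If $s_0$ is a simple zero, each horizontal segment of $S$ contains exactly one
point of $Z_J$, and the claim follows. Otherwise Lemma \ref{L:pair} applies on
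$S$, with $e^{-\gamma y}|\alpha|$ bounded above and below by positive constants.
Each horizontal segment then contains between one and three points of $Z_J$.

A component which meets $S$ but has no end in $S$ must cross the base of $S$. So
there are at most three such components, and each meets $S$ in a bounded set.
Since $Z_J$ meets every horizontal segment, $S$ contains at least one end.

Suppose that $S$ contains two ends. Then $X\ne X^*$ and $gg^*\le0$ for all large
$|y|$. By continuity, $X-X^*$ and $g-g^*$ keep their signs. So one of $g,g^*$
stays non-negative and the other stays non-positive. By \eqref{gg}, both are
strictly monotone in the same direction. One of them therefore moves away from
zero, and $|g-g^*|$ is eventually bounded below by a positive constant. The other
moves towards zero and converges, so \eqref{gg} gives
\[
\int e^{\gamma y}\,|X-X^*|\;d|y|<\infty .
\]
On the other hand, integrating $\Omega_x=\psi\psi^*$ from $X^*$ to $X$ gives
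\[
|g-g^*|\le Ce^{\gamma y}|X-X^*|^3\le4C\epsilon^2e^{\gamma y}|X-X^*| .
\]
The right side is integrable, which contradicts the lower bound on $|g-g^*|$.

So each half-strip contains exactly one end. Since $\epsilon$ is arbitrary, this
end is asymptotic to the line $s=s_0$. There are $\sum\ell_c=2\ell(J)$ ends in
all, and hence $\ell(J)$ open arcs.
\end{proof}

The case of a single index gives the derangement itself. Let
\[
p_j=\frac1\tau\sum_{I\ni j}T_I=\frac{\partial\ln\tau}{\partial\theta_j}\in(0,1).
\]

\begin{Corollary}\label{C:trip}
For every $j$, $t$ and $z\in(0,1)$, the level set $p_j=z$ is a single open arc.
Orient it so that $p_j>z$ lies on its left. Then it comes in from infinity along
the soliton joining $\pi^{-1}(j)$ and $j$, and leaves along the soliton joining
$j$ and $\pi(j)$. In particular, its outgoing end has slope $k_j+k_{\pi(j)}$.
\end{Corollary}
\begin{proof}
Multiply column $j$ of $A$ by $(1-z)/z$. This does not change $\pi$, and for the
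new matrix $\tau_{\{j\}}=(z-p_j)\tau/z$. Since $\ell(\{j\})=1$, Proposition
\ref{P:nodal} gives one open arc, whose ends follow the two chords at $j$.

Across an asymptotic soliton, the smaller index of the chord belongs to the
dominant basis on the side of smaller $x$. The larger index belongs to it on the
side of larger $x$. If $\pi(j)>j$, the chord $[j,\pi(j)]$ is upper and $p_j>z$ on
the side of smaller $x$, so the arc runs towards $y=\infty$. If $\pi(j)<j$, the
chord $[\pi(j),j]$ is lower and $p_j>z$ on the side of larger $x$, so the arc
runs towards $y=-\infty$. In both cases this end is outgoing.
\end{proof}

We collect Propositions \ref{P:sum}, \ref{P:asym} and \ref{P:nodal} and their
corollaries in the main theorem.

\begin{Theorem}\label{main}
Let $A$ be an irreducible TNN matrix with derangement $\pi$, and let
$k_1<\cdots<k_M$ be arbitrary. Then for every $t$ the following hold.
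\begin{itemize}
\item[(a)] The solution $u$ is the exact sum \eqref{sum} of
$d=\sum_{\pi(i)>i}(\pi(i)-i)$ elementary solitons. Their trajectories
$x=X_b(y,t)$ are global analytic graphs, ordered as a tableau of the skew shape
$\cD$. On the trajectories $u\ge\frac12\delta^2$, and at horizontal distance $D$
from them $u\le2m^2e^{-\delta D}$.
\item[(b)] As $y\to\pm\infty$ the trajectories gather into the asymptotic
solitons given by the chords of $\pi$. A chord $[i,j]$ with no parallel chord on
its side carries a ribbon of $j-i$ trajectories. Parallel chords together form a
KdV multi-soliton.
\item[(c)] For every interval $J$, the zero set of $\tau_J$ consists of exactly
$\#\{i\in J:\pi(i)\notin J\}$ disjoint open arcs.
\item[(d)] For every $j$, each level set of $p_j$ is one open arc, running from
the soliton joining $\pi^{-1}(j)$ and $j$ to the soliton joining $j$ and
$\pi(j)$.
\end{itemize}
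\end{Theorem}

\begin{Remark}
The function $2\partial_x^2\ln|\tau_J|$ is a singular solution of \eqref{kp}.
Part (c) shows that its singular curves never meet, never form a closed loop, and
never change in number as $t$ varies. Taking $J=\{1,\ldots,j\}$ and using Lemma
\ref{L:fay}, we also obtain an oscillation theorem. For $k_j<\lambda<k_{j+1}$,
the eigenfunction $\psi$ has exactly $\ell(J)$ zeros on every horizontal line.
\end{Remark}

\begin{Remark}
The individual terms $u_b$ need not solve \eqref{kp}. Several of them may form a
single hump, and we make no claim about the number of local maxima of $u$. The
arcs in (c) and (d) are analytic away from the common zeros of $\psi$ and
$\psi^*$, and we do not claim that they are smooth at those points.
\end{Remark}

\section{Sharp bounds on horizontal lines}\label{S:sharp}

Let $U_b(x)=\frac12\delta_b^2\sech^2\frac12\delta_bx$ be the profile of the free
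soliton attached to the box $b$. The next theorem says that $u$ is always at
least as concentrated as these $d$ solitons placed far apart.

\begin{Theorem}\label{sharp}
Let $\Phi:(0,\infty)\to[0,\infty)$ be such that $\Phi(z)/z$ is non-decreasing.
Then for all $y$ and $t$,
\begin{equation}\label{major}
\int_{\mathbb R}\Phi(u)\,dx\ge\sum_{b\in\cD}\int_{\mathbb R}\Phi(U_b)\,dx .
\end{equation}
The inequality is reversed if $\Phi(z)/z$ is non-increasing. In particular, with
$C_p=2^p\,\Gamma(p)^2/\Gamma(2p)$,
\begin{equation}\label{Lp}
\begin{aligned}
\int u^p\,dx&\ge C_p\sum_b\delta_b^{2p-1}&&(p\ge1),\\
\int u^p\,dx&\le C_p\sum_b\delta_b^{2p-1}&&(0<p\le1).
\end{aligned}
\end{equation}
The bounds \eqref{Lp} are optimal among the solutions with any given
$k$-parameters and given $e$ and $\bar e$.
\end{Theorem}
\begin{proof}
Put $h(z)=\Phi(z)/z$. By \eqref{ub}, we may use $q_b$ as the variable of
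integration in the $b$-th term:
\[
\int\Phi(u)\,dx=\sum_b\int h(u)\,u_b\,dx=\sum_b2\delta_b\int_0^1h(u)\,dq_b .
\]
Proposition \ref{P:sum}(b) gives $u\ge u_b\ge2\delta_b^2q_b(1-q_b)$. The same
change of variable for the free soliton gives
\[
\int\Phi(U_b)\,dx=2\delta_b\int_0^1h\big(2\delta_b^2q(1-q)\big)\,dq .
\]
This proves \eqref{major} and its reverse, and \eqref{Lp} follows by evaluating a
beta integral.

For optimality, choose numbers $\beta_r$ with $\beta_{r+1}-\beta_r>k_M-k_1$. For
large $L$ define
\[
a_{ri}=\begin{cases}e^{-L(k_i-\beta_r)^2}&\text{if } e_r\le i\le\bar e_r,\\
0&\text{otherwise.}\end{cases}
\]
Unless $e\le I\le\bar e$, every term in the expansion of $\xi(I)$ vanishes. If
$e\le I\le\bar e$, the rearrangement inequality gives
$\xi(I)=(1+o(1))\prod_ra_{ri_r}$. So for large $L$ this matrix is TNN, and its
bases are the sets between $e$ and $\bar e$. These include all the original
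bases, so it is irreducible.

At $y=t=0$ and $x=L\zeta$ we have
\[
\ln T_I=L\sum_r\big(\zeta k_{i_r}-(k_{i_r}-\beta_r)^2\big)+O(1).
\]
As $\zeta$ increases, the index maximizing the $r$-th summand moves from $e_r$ to
$\bar e_r$ in unit steps. It passes from $j$ to $j+1$ at
$\zeta_{(r,j)}=k_j+k_{j+1}-2\beta_r$. These $d$ numbers are distinct, and all the
steps in row $r+1$ precede those in row $r$. So the maximizing indices always
form a basis.

Near $x=L\zeta_b$ exactly two terms survive as $L\to\infty$, and their ratio at
that point has a positive limit. Hence $u(L\zeta_b+\cdot)$ converges locally
uniformly to a translate of $U_b$. These $d$ limits account for the total mass
$\int u\,dx=2m$. For $p\le1$, Fatou's lemma and \eqref{Lp} show that
$\int u^p\,dx\to\sum_b\int U_b^p\,dx$. For $p>1$ the same limit holds, because
the remaining mass tends to zero and $u\le\frac12m^2$ by \eqref{two}.
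\end{proof}

Every one-soliton solution has $\int\sqrt u\,dx=C_{1/2}$, whatever its amplitude.
So
\[
\nu(y,t)=\frac1{C_{1/2}}\int_{\mathbb R}\sqrt{u(x,y,t)}\,dx
\]
is a scale-invariant count of the solitons on a horizontal line. Suppose that no
two chords on the same side are parallel. Then Proposition \ref{P:asym} and
\eqref{two} show that $\nu\to N$ as $y\to\infty$ and $\nu\to M-N$ as
$y\to-\infty$, which are the numbers in Theorem \ref{CK}. Taking $p=\frac12$ in
Theorem \ref{sharp} bounds the count everywhere in between.

\begin{Corollary}
For every choice of parameters and all $y$ and $t$,
\[
\nu(y,t)\le\sum_{\pi(i)>i}(\pi(i)-i)\le N(M-N).
\]
For any $k$-parameters, the supremum of $\nu$ over the TNN part of
{\rm Gr}$(N,M)$ equals $N(M-N)$.
\end{Corollary}

\section{A $(2,2)$-soliton solution and the Mach reflection}\label{S:ex}

The solution with $\pi=(3142)$ was proposed in \cite{CK09} as a model of the Mach
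reflection. Its $\tau$-function is
\[
\tau=T_{13}+T_{14}+T_{23}+T_{24}+T_{34}.
\]
The incident waves are the $[1,3]$-soliton for $y\gg0$ and the $[2,4]$-soliton
for $y\ll0$. The reflected waves are the $[3,4]$- and $[1,2]$-solitons.

Here $e=\{1,3\}$ and $\bar e=\{3,4\}$. So $\cD$ has three boxes, one on each
diagonal $j=1,2,3$. Labeling the boxes by $j$, the phases are
\begin{gather*}
\phi_1=\ln\frac{T_{23}+T_{24}+T_{34}}{T_{13}+T_{14}},\qquad
\phi_3=\ln\frac{T_{14}+T_{24}+T_{34}}{T_{13}+T_{23}},\\
\phi_2=\ln\frac{T_{34}}{T_{13}+T_{14}+T_{23}+T_{24}},
\end{gather*}
and \eqref{sum} becomes
\[
u=\frac12\sum_{j=1}^3(k_{j+1}-k_j)\,(\partial_x\phi_j)\,\sech^2\frac{\phi_j}2 .
\]

The second elementary soliton runs along both incident waves. The first
accompanies it along $[1,3]$ and continues as the reflected wave $[1,2]$. The
third accompanies it along $[2,4]$ and continues as the reflected wave $[3,4]$.
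Where $T_{13}$ and $T_{34}$ dominate, all three phases are close to
$\ln(T_{34}/T_{13})$. So the Mach stem, which is the $[1,4]$-soliton, is the part
of the pattern where all three elementary solitons travel together. By
Proposition \ref{P:sum}(c), the second trajectory never lies to the left of the
other two.

For $J=\{2,3\}$ we have $\ell(J)=2$. Theorem \ref{main}(c) then says that
\[
T_{14}+T_{23}=T_{13}+T_{24}+T_{34}
\]
defines two disjoint open arcs at every time. Their separation can be seen
directly. We have $\xi(1,2)=0$, so the Pl\"ucker relations give
$T_{13}T_{24}>T_{14}T_{23}$. Hence the equation has no solution on the straight
line $T_{14}=T_{23}$, which lies between the two arcs.

\begin{thebibliography}{99}
\bibitem{AG} S. Abenda and P. G. Grinevich, Reducible M-curves for Le-networks in
the totally-nonnegative Grassmannian and KP-II multiline solitons,
arXiv:1805.05641.
\bibitem{AM} M. Adler and P. van Moerbeke, Birkhoff strata, B\"acklund
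transformations, and regularization of isospectral operators, Adv. Math. 108
(1994) 140--204.
\bibitem{BKY} N. Benes, A. Kasman and K. Young, On decompositions of the KdV
2-soliton, J. Nonlinear Sci. 16 (2006) 179--200.
\bibitem{BC} G. Biondini and S. Chakravarty, Soliton solutions of the
Kadomtsev-Petviashvili II equation, J. Math. Phys. 47 (2006) 033514.
\bibitem{BPP} M. Boiti, F. Pempinelli and A. K. Pogrebkov, Properties of the
solitonic potentials of the heat operator, arXiv:1011.2594.
\bibitem{BCSR} T. Bonnemain, F. Copie, P. Suret and S. Randoux, Exact charge,
current, and velocity fields of interacting Korteweg-de Vries solitons,
arXiv:2606.02043.
\bibitem{CK08} S. Chakravarty and Y. Kodama, Classification of the line-soliton
solutions of KPII, J. Phys. A 41 (2008) 275209.
\bibitem{CK09} S. Chakravarty and Y. Kodama, Soliton solutions of the KP equation
and application to shallow water waves, Stud. Appl. Math. 123 (2009) 83--151;
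arXiv:0902.4433.
\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, KP line solitons and Tamari
lattices, arXiv:1009.1886.
\bibitem{Do} B. Doyon, Where solitons are in a KdV soliton gas, arXiv:2605.18093.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation
inequalities on some partially ordered sets, Comm. Math. Phys. 22 (1971) 89--103.
\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal and R. M. Miura,
Korteweg-de Vries equation and generalizations VI, Comm. Pure Appl. Math. 27
(1974) 97--133.
\bibitem{HO} J. Harnad and A. Yu. Orlov, Fermionic construction of tau functions
and random processes, arXiv:0704.1157.
\bibitem{Hu} S. Huang, On singular solitons of the KP equation and the
Go-diagrams, arXiv:2606.04663.
\bibitem{KP} B. B. Kadomtsev and V. I. Petviashvili, On the stability of solitary
waves in weakly dispersing media, Sov. Phys. Dokl. 15 (1970) 539--541.
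\bibitem{KT} A. Khare and T. Tao, On the sign patterns of entrywise positivity
preservers in fixed dimension, arXiv:1708.05197, Section 12.
\bibitem{K04} Y. Kodama, Young diagrams and $N$-soliton solutions of the KP
equation, J. Phys. A 37 (2004) 11169--11190.
\bibitem{KW13} Y. Kodama and L. Williams, The Deodhar decomposition of the
Grassmannian and the regularity of KP solitons, Adv. Math. 244 (2013) 979--1032.
\bibitem{KW14} Y. Kodama and L. Williams, KP solitons and total positivity for the
Grassmannian, Invent. Math. 198 (2014) 637--699.
\bibitem{La} T. Lam, Totally nonnegative Grassmannian and Grassmann polytopes,
arXiv:1506.00603, Section 8.
\bibitem{MS} V. B. Matveev and M. A. Salle, Darboux Transformations and Solitons,
Springer, 1991.
\bibitem{Mi} J. W. Miles, Resonantly interacting solitary waves, J. Fluid Mech. 79
(1977) 171--179.
\bibitem{MH} T. P. Moloney and P. F. Hodnett, A new perspective on the $N$-soliton
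solution of the KdV equation, Proc. Roy. Irish Acad. Sect. A 89 (1989) 205--217.
\bibitem{Oe} W. Oevel, Darboux theorems and Wronskian formulas for integrable
systems I, Physica A 195 (1993) 533--576.
\bibitem{Po} A. Postnikov, Total positivity, Grassmannians, and networks,
arXiv:math/0609764.
\bibitem{Sa} M. Sato, Soliton equations as dynamical systems on infinite
dimensional Grassmann manifolds, RIMS K\^oky\^uroku 439 (1981) 30--46.
\bibitem{Sk} M. Skandera, Inequalities in products of minors of totally
nonnegative matrices, J. Algebraic Combin. 20 (2004) 195--211.
\end{thebibliography}

\end{document}
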